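\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\calM}{\mathcal M}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title[Conserved Penrose-Fife systems with nonlinear latent heat]
{On conserved Penrose-Fife systems with nonlinear latent heat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conserved Penrose-Fife system with nonlinear latent heat in dimension $n\le3$, without assuming any bound on the temperature. For $n\le 2$ we prove that all strong solutions are global, under a condition on the internal energy at high temperatures which is also necessary. For $n=3$ the same is true under a sign or a growth condition. In the remaining cases we continue each strong solution to a global weak solution which is strong again after a finite time. We also show that the temperature of every global strong solution is uniformly bounded from above and below. For analytic nonlinearities, all of these solutions converge to a steady state.
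\end{abstract}

\maketitle

\section{Introduction and the Model}

Let $\Om\subset\R^n$, $n\le3$, be a bounded domain with boundary of class $C^4$ and outer normal $\nu$. This paper concerns the problem
\begin{equation}\label{PF}
\begin{split}
\pa_t\psi=\De\mu,\quad \mu=-\De\psi+\Phi'(\psi)-\la'(\psi)\vth,&\quad t>0,\ x\in\Om,\\
\pa_t\big(b(\vth)+\la(\psi)\big)=\De\vth,&\quad t>0,\ x\in\Om,\\
\pa_\nu\mu=\pa_\nu\psi=\pa_\nu\vth=0,&\quad t>0,\ x\in\pa\Om,\\
\psi(0)=\psi_0,\quad\vth(0)=\vth_0,&\quad x\in\Om.
\end{split}
\end{equation}
It describes phase separation in an insulated body and goes back to \textsc{Penrose \& Fife} \cite{PF} and \textsc{Alt \& Pawlow} \cite{AP}. The unknowns are the order parameter $\psi$ and the inverse $\vth=1/\theta$ of the absolute temperature. The function $\Phi$ is the potential, $\la'$ is the latent heat, and $-b(\vth)-\la(\psi)$ is the internal energy. Thus the heat capacity equals $\vth^2b'(\vth)$. The standard example is
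\begin{equation}\label{model}
b(s)=-1/s,\qquad \Phi(s)=(s^2-1)^2,\qquad \la\ \text{a polynomial of degree two}.
\end{equation}

For the theory in one space dimension see \textsc{Brokate \& Sprekels} \cite{BS}, and for the non-conserved system see \textsc{Sprekels \& Zheng} \cite{SZ}. Weak solutions of conserved systems have been constructed under various constitutive assumptions, for instance by \textsc{Kubo, Ito \& Kenmochi} \cite{KIK} and \textsc{Gilardi \& Marson} \cite{GM}. Our starting point is the work of \textsc{Pr\"uss \& Wilke} \cite{PW}, who solved \eqref{PF} locally in time in the class of maximal $L_p$-regularity. Their theorems on global existence and on convergence \cite[Theorems 4.2 and 5.5]{PW} are conditional: they assume that the solution satisfies
\begin{equation}\label{bounds}
1/K\le\vth(t,x)\le K
\end{equation}
on its whole interval of existence, for some $K$.

The closest later result is due to \textsc{Schimperna, Segatti \& Zelik} \cite{SSZ}. They established \eqref{bounds} for $b(s)=-1/s$ and \emph{linear} $\la$. They also allow singular potentials and rough data, which we do not consider. More recently, \textsc{Brunk \& Fritz} \cite{BF} treated a related system with nonlinear coupling and a regularized free energy. They obtain weak solutions with a defect measure, which approach a stationary state along a sequence of times. For other non-isothermal Cahn-Hilliard models, \textsc{Giga, Giga, Kajiwara \& Tsuda} \cite{GGKT} prove local existence and the stability of certain equilibria. To our knowledge, \eqref{bounds} has not been proved for nonlinear $\la$ and $n\ge2$.

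The difficulty with nonlinear $\la$ is the term $\int_\Om\la''(\psi)\vth|\pa_t\psi|^2dx$ in the second energy identity \eqref{second} below. It is critical for $n=2$ and supercritical for $n=3$. Our hypotheses on $\Phi$ and $\la$ are weaker than those of \cite{PW}; in particular we need no upper bound on the growth of $\Phi$. Of $b$ we require $b'(s)\ge c_0(1+s)^{-2}$ and $b(0+)=-\infty$. Both conditions hold whenever the heat capacity has a positive lower bound, so \eqref{model} is included. We prove the following, for data of arbitrary size.

\begin{enumerate}
\item All strong solutions are global if $n\le2$. For $n=3$ they are global if $\la$ is concave or if $b$ grows fast enough (Theorem \ref{thm:global}). The condition $b(0+)=-\infty$ is necessary for every nonconstant $\la$ (Theorem \ref{thm:sharp}).
\item For $n\le3$, every global strong solution satisfies \eqref{bounds} on $\R_+\times\Om$. If the nonlinearities are analytic, it converges to a steady state in $C^3\times C^1$ at an algebraic rate (Theorems \ref{thm:bounds} and \ref{thm:conv}).
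\item For $n=3$, with no sign or growth condition, every strong solution extends to a global weak solution which is strong from some time on, so that (2) applies to it (Theorem \ref{thm:weak}).
\end{enumerate}
One question is left open. In the situation of (3), for example for \eqref{model} with $n=3$ and convex $\la$, we do not know whether singularities really occur during the intermediate bounded time interval. We show that they cannot occur as long as $\vth\in L_r(L_q)$ with $4/r+3/q=2$, $q>3/2$.

Section 2 collects the energy estimates. In Section 3 we derive the temperature bounds by a De Giorgi iteration. Its test functions are truncated on both sides, so that no upper bound for $b'$ is needed. Section 4 deals with global existence and Section 5 with the behavior as $t\to\infty$. A regularity statement is proved in the Appendix.

\section{Local Solutions and Energy Estimates}

We write $|\cdot|_q$ for the norm of $L_q=L_q(\Om)$, $(\cdot|\cdot)$ for the inner product of $L_2$, and $H^k=H_2^k(\Om)$. The mean of $w$ is $\bar w$, and $Pw=w-\bar w$. By $A$ we denote the negative Neumann Laplacian in $L_2$, and by $\la_1$ its first positive eigenvalue. The class $C^{k-}$ consists of the functions whose derivative of order $k-1$ is locally Lipschitz. Our hypotheses are as follows.
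\begin{itemize}
\item[\textbf{(A1)}] $\Phi\in C^{4-}(\R)$, and for all $s\in\R$
$$\Phi(s)\ge-\frac\eta2s^2-c_1,\qquad \Phi''(s)\ge-c_1(1+|s|^m),$$
where $\eta<\la_1$, $c_1>0$, $m\ge0$, and $m<4$ if $n=3$.
\item[\textbf{(A2)}] $\la\in C^{4-}(\R)$ and $\la''$ is bounded.
\item[\textbf{(A3)}] $b\in C^{3-}((0,\infty))$ and $b'(s)\ge c_0(1+s)^{-2}$ for some $c_0>0$ and all $s>0$.
\item[\textbf{(A4)}] $b(s)\to-\infty$ as $s\to0+$.
\end{itemize}
Conditions (A1)--(A3) are in force throughout the paper. Adding a constant to $b$, we arrange that $b(1)=0$. We put
$$\beta(s)=\int_1^s\sigma b'(\sigma)\,d\sigma,\qquad 
\omega(s)=\beta(s)-b(s)=\int_1^s(\sigma-1)b'(\sigma)\,d\sigma\ge0,$$
and $\Lambda=\max\{0,\sup\la''\}$. For an interval $J$ let
\begin{gather*}
\E_q(J)=H_q^1(J;L_q\times L_q)\cap L_q(J;H_q^4(\Om)\times H_q^2(\Om)),\\
X_q=B_{qq}^{4-4/q}(\Om)\times B_{qq}^{2-2/q}(\Om),
\end{gather*}
so that $\E_q(J)\hookrightarrow C(\bar J;X_q)$. We fix $p>(n+2)/2$ with $p\ge2$, $p\ne3,5$. The phase manifold $\calM_p$ consists of all $(\psi_0,\vth_0)\in X_p$ such that $\vth_0>0$ on $\bar\Om$ and $\pa_\nu\psi_0=0$, and moreover $\pa_\nu\vth_0=0$ if $p>3$ and $\pa_\nu\De\psi_0=0$ if $p>5$.

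By \cite[Theorem 3.2]{PW}, for each $(\psi_0,\vth_0)\in\calM_p$ problem \eqref{PF} has a unique solution on a maximal interval $[0,\Tm)$, which belongs to $\E_p(0,T)$ and satisfies $\vth>0$ on $[0,T]\times\bar\Om$ for every $T<\Tm$. We call it the \emph{strong solution}. Both of its components are continuous in $(t,x)$. This is the only result of \cite{PW} on which we rely. Along the solution we define
\begin{gather*}
E=\frac12|\nabla\psi|_2^2+\int_\Om\big(\Phi(\psi)+\beta(\vth)\big)dx,\qquad D=|\nabla\mu|_2^2+|\nabla\vth|_2^2,\\
G=|\nabla\pa_t\psi|_2^2+\int_\Om b'(\vth)|\pa_t\vth|^2dx,\\
f=-\la'(\psi)\pa_t\psi,\qquad g=\Phi'(\psi)-\la'(\psi)\vth .
\end{gather*}
In this notation the equations read
\begin{equation}\label{short}
\pa_t\psi=-A\mu,\qquad\mu=A\psi+g,\qquad\pa_tb(\vth)+A\vth=f.
\end{equation}
The mean $\bar\psi$ and the mean $e_0$ of $b(\vth)+\la(\psi)$ are constant in time.

A constant is called \emph{structural} if it depends only on $\Om,\Phi,\la,c_0$, the initial data, and the restriction of $b$ to $(0,N_0]$, where $N_0=\max\{1,|\vth_0|_\infty\}$. This notion is needed in Section 5, where $b$ will be changed at large arguments.

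Two elementary inequalities will be used repeatedly. If $|w|\le k$ on a set of measure at least $|\Om|/2$, then
\begin{equation}\label{poinc}
|\bar w|\le k+C|Pw|_2,\qquad\text{hence}\qquad |w|_6\le C(k+|\nabla w|_2).
\end{equation}
For $q\in(3/2,\infty]$ and $\sigma=3/(2q)$, H\"older's inequality gives
\begin{equation}\label{hoelder}
\int_\Om|w||v|^2dx\le|w|_q|v|_2^{2-2\sigma}|v|_6^{2\sigma}.
\end{equation}

In the first estimate the mean of $\vth$ is controlled through the entropy, as in \cite{SSZ}.

\begin{prop}\label{prop:energy}
We have $E'=-D$, and there are structural constants $C$ and $\ka>1$ such that
\begin{gather}
|E(t)|+|\psi(t)|_{H^1}+\int_\Om\omega(\vth(t))\,dx+\int_0^{\Tm}D\,ds\le C,\label{en1}\\
|\psi|_{H^2}^2+|\mu|_{H^1}^2+|\vth|_{H^1}^2+|\Phi'(\psi)|_2^2\le C(1+D),\label{en2}
\end{gather}
and $|\{\vth(t)>\ka\}|\le|\Om|/2$ for $t<\Tm$. Under (A4) we may also achieve $|\{\vth(t)<1/\ka\}|\le|\Om|/2$.
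\end{prop}

\begin{proof}
Testing the first equation in \eqref{short} with $\mu$ and the third with $\vth$ gives $E'=-D$. Since $\eta<\la_1$ and $\bar\psi$ is fixed,
$$\frac12|\nabla\psi|_2^2+\int_\Om\Phi(\psi)\,dx\ge c|\psi|_{H^1}^2-C.$$
For $\ep\in(0,1)$ the function $\beta-\ep b$ has the derivative $(s-\ep)b'(s)$, so it is minimal at $s=\ep$. As $|\la(s)|\le C(1+s^2)$, we find
$$\int_\Om\beta(\vth)\,dx\ge\ep\int_\Om(e_0-\la(\psi))\,dx-C_\ep\ge-\ep C|\psi|_2^2-C_\ep'.$$
For small $\ep$ it follows that $E(0)\ge E(t)\ge c|\psi(t)|_{H^1}^2-C$. This bounds $|E|$, $|\psi|_{H^1}$ and $\int D$. Consequently $\int_\Om\beta(\vth)$ and $\int_\Om b(\vth)$ are bounded, and \eqref{en1} follows.

By (A3) we have $\omega(s)\ge c_0\int_1^s(\sigma-1)(1+\sigma)^{-2}d\sigma\to\infty$ as $s\to\infty$. For $s<1/2$ we have $\omega(s)\ge\frac12(b(\frac12)-b(s))$, which tends to $\infty$ as $s\to0$ if (A4) holds. Chebyshev's inequality now provides $\ka$, and \eqref{poinc} gives $|\vth|_{H^1}^2\le C(1+D)$. In particular
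$$|\la'(\psi)\vth|_2\le|\la'(\psi)|_6|\vth|_3\le C(1+D)^{1/2}.$$
By (A1) and \eqref{en1}, the negative part of $\Phi''(\psi)$ satisfies
\begin{equation}\label{Phi}
|\Phi''(\psi)_-|_{q_0}\le C\quad\text{for some }q_0>3/2.
\end{equation}
We multiply $\mu=A\psi+g$ by $A\psi$ and apply \eqref{hoelder} to $v=\nabla\psi$. This gives
\begin{align*}
|A\psi|_2^2&=(\nabla\mu|\nabla\psi)+(\la'(\psi)\vth|A\psi)-\int_\Om\Phi''(\psi)|\nabla\psi|^2dx\\
&\le C(1+D)^{1/2}(1+|A\psi|_2)+C|\psi|_{H^2}^{3/q_0}.
\end{align*}
Since $3/q_0<2$, the bound for $|\psi|_{H^2}$ follows. Next, $P\Phi'(\psi)=P\mu-A\psi+P(\la'(\psi)\vth)$ is bounded in $L_2$ by $C(1+D)^{1/2}$. By \eqref{en1} we have $|\psi|\le C$, and thus $|\Phi'(\psi)|\le C$, on at least half of $\Om$. So \eqref{poinc} yields the bounds for $\Phi'(\psi)$ and for $\bar\mu=\bar g$.
\end{proof}

The next identity is the usual second energy estimate for equations of Cahn-Hilliard type.

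\begin{prop}\label{prop:second}
On compact intervals $J\subset(0,\Tm)$ we have $\mu\in H_2^1(J;L_2)\cap L_2(J;D(A^2))\hookrightarrow C(J;D(A))$ and
\begin{equation}\label{mueq}
\pa_t\mu+A^2\mu=\pa_tg=(\Phi''(\psi)-\la''(\psi)\vth)\pa_t\psi-\la'(\psi)\pa_t\vth .
\end{equation}
The function $D$ is absolutely continuous on $J$, with
\begin{equation}\label{second}
\frac12D'+G=\int_\Om\big(\la''(\psi)\vth-\Phi''(\psi)\big)|\pa_t\psi|^2dx.
\end{equation}
If $\mu(0)\in D(A)$, then $J$ may contain $0$. For a.e.\ $t$ and all $q\in(3/2,\infty]$,
\begin{equation}\label{Dq}
D'+G\le C_q\big(1+(\Lambda|\vth|_q)^r\big)D,\qquad\text{where}\quad\frac4r+\frac3q=2,
\end{equation}
and $C_q$ is bounded for $q\ge6$. Moreover, with a structural constant $C$,
\begin{equation}\label{D6}
D'+G\le C(1+D)^{4/3}D.
\end{equation}
\end{prop}

\begin{proof}
For $T<\Tm$ we have $g\in H_2^1(0,T;L_2)$ and $\mu(0)=A\psi_0+g(0)\in L_2$. Expanding \eqref{short} in eigenfunctions of $A$, we see that
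$$\mu(t)=e^{-tA^2}\mu(0)+\int_0^te^{-(t-s)A^2}\pa_tg(s)\,ds.$$
Maximal $L_2$-regularity of the self-adjoint operator $A^2$ gives the regularity of $\mu$ and \eqref{mueq}. Hence we may compute
\begin{align*}
\tfrac12\tfrac{d}{dt}|\nabla\mu|_2^2&=-(\pa_t\mu|\pa_t\psi)=-|\nabla\pa_t\psi|_2^2-(\pa_tg|\pa_t\psi),\\
\tfrac12\tfrac{d}{dt}|\nabla\vth|_2^2&=(\pa_t\vth|A\vth)=-(b'(\vth)\pa_t\vth|\pa_t\vth)-(\la'(\psi)\pa_t\psi|\pa_t\vth).
\end{align*}
The mixed terms cancel in the sum, which is \eqref{second}. Since $\pa_t\psi=-A\mu$ has mean zero,
\begin{equation}\label{psit}
|\pa_t\psi|_2^2=-(\nabla\mu|\nabla\pa_t\psi)\le D^{1/2}G^{1/2},\qquad|\pa_t\psi|_6\le CG^{1/2}.
\end{equation}
Together with \eqref{hoelder} and Young's inequality this yields
\begin{equation}\label{young}
\int_\Om|w||\pa_t\psi|^2dx\le C|w|_qD^{(1-\sigma)/2}G^{(1+\sigma)/2}\le\frac14G+C_q|w|_q^rD,
\end{equation}
because $r=2/(1-\sigma)$. The constant is uniform for $\sigma\le1/4$. We take $w=\Phi''(\psi)_-$, using \eqref{Phi}, and $w=\Lambda\vth$, using $\vth>0$. This proves \eqref{Dq}. For $q=6$ we have $r=8/3$, and \eqref{en2} gives \eqref{D6}.
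\end{proof}

Inequality \eqref{D6} does not prevent $D$ from blowing up. It does, however, bound the internal energy in $L_2$. We divide it by a power of $1+D$, a device which \textsc{Foias, Guillop\'e \& Temam} \cite{FGT} introduced for the Navier-Stokes equations.

\begin{prop}\label{prop:L2}
For $q\in[2,\infty]$ and $0<s<t<\Tm$,
\begin{equation}\label{Lq}
|b(\vth(t))|_q\le|b(\vth(s))|_q+\int_s^t|f|_q\,d\tau .
\end{equation}
There is a structural constant $C$ such that $|b(\vth(t))|_2\le C(1+t)$ for all $t<\Tm$.
\end{prop}

\begin{proof}
Put $u=b(\vth)$ and test the last equation in \eqref{short} with $|u|^{q-2}u$. This is an increasing function of $\vth$, so $\frac1q\frac d{dt}|u|_q^q\le|f|_q|u|_q^{q-1}$. We obtain \eqref{Lq} for finite $q$, and then for $q=\infty$ by passing to the limit.

Let $y=1+D$. By \eqref{D6} we have $Gy^{-4/3}\le CD+3(y^{-1/3})'$. Since $0<y^{-1/3}\le1$, it follows from \eqref{en1} that $\int_0^{\Tm}Gy^{-4/3}dt\le C$. By \eqref{psit},
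\begin{align*}
|f|_2&\le|\la'(\psi)|_6|\pa_t\psi|_2^{1/2}|\pa_t\psi|_6^{1/2}\le CD^{1/8}G^{3/8}\\
&\le C(Gy^{-4/3})^{3/8}y^{5/8}\le C(Gy^{-4/3}+y).
\end{align*}
Hence $\int_0^t|f|_2\,d\tau\le C(1+t)$. Now let $s\to0$ in \eqref{Lq} with $q=2$.
\end{proof}

Once $D$ and the temperature are under control, higher regularity follows from linear theory.

\begin{prop}\label{prop:reg}
Let $(s,s+\ell)\subset(0,\Tm)$ be a bounded interval on which $D\le K$ and \eqref{bounds} hold, and let $q\in[2,\infty)$. Then the norm of $(\psi,\vth)$ in $\E_q(s+\ell/2,s+\ell)$ is bounded by a number which depends only on $K,\ell,q$, the restriction of $b$ to $[1/K,K]$, and the quantities allowed in a structural constant.
\end{prop}

We postpone the proof to the Appendix.

\section{Bounds for the Temperature}

In this section we assume (A1)--(A4). With $\ka$ from Proposition \ref{prop:energy}, let
$$m_k(t)=|\{\vth(t)>k\}|\quad\text{if }k\ge\ka,\qquad m_k(t)=|\{\vth(t)<k\}|\quad\text{if }0<k\le1/\ka.$$
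In both cases $m_k\le|\Om|/2$. Consider two levels with $\ka\le k<l$ or $0<l<k\le1/\ka$. Let $I$ be the interval between them, $h=|l-k|$, and
$$\zeta(s)=\int_k^s\mathbf 1_I(\sigma)\,d\sigma,\quad B(s)=\int_k^s\zeta(\sigma)b'(\sigma)\,d\sigma,\quad M(t)=\int_\Om B(\vth(t))\,dx.$$
The functions $\zeta$ and $B$ vanish on the side of $k$ which contains $1$. On the other side we have $0\le B(s)\le h|b(s)-b(k)|\le h|b(s)|$, since $b(1)=0$. Beyond $l$ we have $|\zeta|=h$ and $B\ge\frac12h^2\inf_Ib'$. By (A3) and Proposition \ref{prop:L2} this implies
\begin{equation}\label{M1}
\frac{c_0h^2}{2(1+\max\{k,l\})^2}\,m_l(t)\le M(t)\le Ch(1+t)\,m_k(t)^{1/2}.
\end{equation}
Testing the last equation in \eqref{short} with $\zeta(\vth)$, we get
$$M'+|\nabla\zeta(\vth)|_2^2=(f|\zeta(\vth))\le|f|_6|\zeta(\vth)|_6\,m_k^{2/3}.$$
By \eqref{poinc} we have $hm_l^{1/6}\le|\zeta(\vth)|_6\le C|\nabla\zeta(\vth)|_2$. Therefore
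\begin{equation}\label{M2}
M'+ch^2m_l^{1/3}\le C|f|_6^2\,m_k^{4/3},
\end{equation}
where $c$ and $C$ depend only on $\Om$. We also recall De Giorgi's iteration lemma, which is checked by induction: for $Y_j\ge0$ and $\alpha>0$,
\begin{equation}\label{iter}
Y_{j+1}\le C4^jY_j^{1+\alpha},\quad Y_0\le C^{-1/\alpha}4^{-1/\alpha^2}\quad\Longrightarrow\quad Y_j\le4^{-j/\alpha}Y_0.
\end{equation}

The first application concerns finite time intervals.

\begin{prop}\label{prop:finite}
Suppose that $\Tm<\infty$ and that $D$ is bounded on $J=[t_0,\Tm)$ for some $t_0\in(0,\Tm)$. Then \eqref{bounds} holds on $J\times\Om$ for some $K$.
\end{prop}

\begin{proof}
By \eqref{en2}, $\psi$ is bounded on $J\times\Om$, and by \eqref{D6} we have $G\in L_1(J)$. Thus $f\in L_2(J;L_6)$. For $R\ge\max\{\ka,|\vth(t_0)|_\infty\}$ let
$$k_j=R(2-2^{-j}),\qquad Y_j=\sup_Jm_{k_j}.$$
We take $k=k_j$ and $l=k_{j+1}$. Then $M(t_0)=0$ and $h=2^{-j-1}R$. Since $1+2R\le3R$, the left side of \eqref{M1} is at least $c4^{-j}m_{k_{j+1}}$, with $c$ independent of $R$. Integration of \eqref{M2} gives $Y_{j+1}\le C4^jY_j^{4/3}$, where $C$ does not depend on $R$ either. By \eqref{en1} we have $Y_0\le C/\omega(R)$, which tends to $0$ as $R\to\infty$. For large $R$, \eqref{iter} shows that $Y_j\to0$. This means $\vth\le2R$ on $J\times\Om$.

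Now (A3) gives a positive lower bound for $b'(\vth)$, so that $\pa_t\vth$ and $\pa_tg$ belong to $L_2(J;L_2)$. As $\mu(t_0)\in D(A)$, maximal regularity for \eqref{mueq} yields
$$\pa_t\psi=-A\mu\in L_2(J;D(A))\hookrightarrow L_1(J;L_\infty).$$
By \eqref{Lq} with $q=\infty$, the function $b(\vth)$ is bounded on $J\times\Om$. The lower bound for $\vth$ follows from (A4).
\end{proof}

The second application says that \eqref{bounds} holds at the end of each long interval with little dissipation. No pointwise information at the beginning of the interval is required. The length of the interval compensates for the factor $1+t$ in \eqref{M1}.

\begin{prop}\label{prop:window}
There is a structural constant $\delta>0$ with the following property. If $T\ge1$, $4T<\Tm$ and $\int_T^{4T}D\,dt\le\delta$, then
$$D(t)\le1\quad\text{and}\quad\frac1{3\ka}\le\vth(t,x)\le3\ka\qquad\text{for }t\in[3T,4T],\ x\in\Om.$$
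\end{prop}

\begin{proof}
All constants in this proof are structural. Choose $t^*\in[T,2T]$ with $D(t^*)\le\delta$. For $t\in[t^*,4T]$, and as long as $D\le1$, inequality \eqref{D6} gives $D(t)+\int_{t^*}^tG\le C\delta$. If $C\delta<1$, this persists up to $t=4T$ by continuity. In view of \eqref{en2} and \eqref{psit} we conclude that
\begin{equation}\label{small}
\sup_{[2T,4T]}D+\int_{2T}^{4T}|f|_6^2\,dt\le C\delta\le1
\end{equation}
for small $\delta$. We treat both bounds for $\vth$ at once, letting
$$\text{either}\quad k_j=\ka(3-2^{-j})\qquad\text{or}\quad k_j=\frac{1+2^{-j}}{3\ka},\qquad j\ge0.$$
In either case $|k_{j+1}-k_j|$ is a fixed multiple of $2^{-j}$. Put $t_j=(3-2^{-j})T$ and
$$Y_j=\sup_{[t_j,4T]}m_{k_j}+\int_{t_j}^{4T}m_{k_j}^{1/3}dt.$$
Let $\chi_j$ be the continuous function which is $0$ for $t\le t_j$, $1$ for $t\ge t_{j+1}$, and affine in between. Then $0\le\chi_j'\le2^{j+1}/T$. We multiply \eqref{M2}, with $k=k_j$ and $l=k_{j+1}$, by $\chi_j$ and integrate. Using both parts of \eqref{M1}, together with \eqref{small} and $1+4T\le5T$, we obtain
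\begin{align*}
c4^{-j}Y_{j+1}&\le\frac{2^{j+1}}T\int_{t_j}^{4T}M\,dt+C\sup_{[t_j,4T]}m_{k_j}^{4/3}\\
&\le C\int_{t_j}^{4T}m_{k_j}^{1/2}dt+C\sup_{[t_j,4T]}m_{k_j}^{7/6}\le CY_j^{7/6}.
\end{align*}
In the last step we wrote $m^{1/2}=m^{1/6}m^{1/3}$. Applying \eqref{poinc} to $(\vth-\ka)_+$ or to $(1/\ka-\vth)_+$, we get $m_{k_0}^{1/3}\le C|\nabla\vth|_2^2\le CD$. Hence $Y_0\le C\delta$. If $\delta$ is small enough, \eqref{iter} yields $Y_j\to0$, and the claim follows.
\end{proof}

\section{Global Well-Posedness}

Assume (A1)--(A4), and suppose that $\Tm<\infty$ and $D$ is bounded near $\Tm$. By Propositions \ref{prop:finite} and \ref{prop:reg}, the solution then belongs to $\E_p(0,\Tm)$ and $\vth$ has a positive lower bound. Its trace at $\Tm$ lies in $\calM_p$, so it can be continued, which is impossible. We have shown that
\begin{equation}\label{crit}
\Tm<\infty\quad\Longrightarrow\quad\limsup_{t\to\Tm}D(t)=\infty.
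\end{equation}
This leads to the main result on global existence.

\begin{thm}\label{thm:global}
Let $n\le3$, assume (A1)--(A4), and let $(\psi_0,\vth_0)\in\calM_p$. Then the strong solution of \eqref{PF} is global in each of the following cases.
\begin{enumerate}
\item $n\le2$;
\item $\la$ is concave;
\item $\beta(s)/s^{3/2}\to\infty$ as $s\to\infty$.
\end{enumerate}
In general, if $\Tm<\infty$, then $1+D(t)\ge c(\Tm-t)^{-3/4}$ on $(0,\Tm)$ for some $c>0$, and
$$\int_0^{\Tm}|\vth(t)|_q^r\,dt=\infty\qquad\text{whenever}\quad\frac4r+\frac3q=2,\quad\frac32<q\le\infty.$$
\end{thm}

\begin{proof}
By \eqref{crit} it suffices to bound $D$ on $[t_0,\Tm)$ for some $t_0\in(0,\Tm)$. Recall that $D\in L_1(0,\Tm)$.

(1) We let the exponent $q$ depend on the size of the solution, as in the work of \textsc{Yudovich} \cite{Yud}. For $n\le2$ and $2\le q<\infty$ one has $|w|_q\le C\sqrt q\,|w|_{H^1}$ with $C$ independent of $q$, see \textsc{Trudinger} \cite{Tru}. Put $z=3+D$, and at each time use \eqref{Dq} with $q=6\log z\ge6$. Then $r=2+6/(2q-3)\le2+4/q$ and $z^{2/q}=e^{1/3}$. So \eqref{en2} gives
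$$(\Lambda|\vth|_q)^r\le(Cqz)^{1+2/q}\le Cz\log z.$$
Therefore $(\log\log z)'\le CD$, and $z$ is bounded.

(2) Here $\Lambda=0$, so \eqref{Dq} gives $D'\le CD$.

(3) For $s\ge2$ we have $b(s)\le b(2)+\beta(s)/2$, hence $\omega(s)/s^{3/2}\to\infty$. By \eqref{en1} it follows that $\sup_t|(\vth(t)-R)_+|_{3/2}\to0$ as $R\to\infty$. We fix $R$ so large that
$$\Lambda\int_\Om(\vth-R)_+|\pa_t\psi|^2dx\le\Lambda|(\vth-R)_+|_{3/2}|\pa_t\psi|_6^2\le\frac14G.$$
The rest of the right side of \eqref{second} is estimated by \eqref{young} with $w=\Lambda R+\Phi''(\psi)_-$ and $q=q_0$. Again we arrive at $D'\le CD$.

Finally let $\Tm<\infty$. By \eqref{D6} we have $((1+D)^{-4/3})'\ge-C$. Integrating from $t$ to a sequence of times along which $D\to\infty$, we get the lower bound for $1+D$. If $|\vth|_q^r$ were integrable, then \eqref{Dq} and Gronwall's lemma would contradict \eqref{crit}.
\end{proof}

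Without (A4) the temperature $1/\vth$ can become infinite in finite time.

\begin{thm}\label{thm:sharp}
Let $n\le3$ and assume (A1)--(A3). If $b(0+)>-\infty$ and $\la$ is not constant, then there are smooth data in $\calM_p$ with $\Tm<\infty$. In particular, for $n\le2$ and nonconstant $\la$, all strong solutions are global if and only if (A4) holds.
\end{thm}

\begin{proof}
Choose $s_0$ with $\la'(s_0)\ne0$ and let $\varsigma$ be the sign of this number. Fix $x_0\in\Om$ and a smooth function $\psi_0$ which is constant near $\pa\Om$ and equals $s_0-\varsigma|x-x_0|^4$ near $x_0$. Then $\mu^0=-\De\psi_0+\Phi'(\psi_0)$ is of class $C^2$, and $\De\mu^0(x_0)=8n(n+2)\varsigma$. Take $0\ne\xi\in C_c^\infty(\Om)$ with $\varsigma\xi\ge0$ and support close to $x_0$. Then
$$\varphi=\xi/\la'(\psi_0)\in C_c^2(\Om),\qquad\varphi\ge0,\qquad a=(\De\xi|\mu^0)>0.$$

Let $\vth_0\equiv\ep\in(0,1)$, and suppose that the solution is global for every such $\ep$. The constants in \eqref{en2} and \eqref{D6} were obtained without (A4). They depend on the data only through upper bounds for $|\bar\psi_0|$, $|e_0|$ and $E(0)$. Since $b(0+)$ is finite, they are independent of $\ep$. Moreover $\mu(0)=\mu^0-\ep\la'(\psi_0)\in D(A)$, and $D(0)\le C$. By \eqref{D6} and \eqref{en2} there are $T>0$ and $C$, independent of $\ep$, such that
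$$D(t)+|\psi(t)|_\infty+|\vth(t)|_2+\int_0^TG\,ds\le C,\qquad t\in[0,T].$$
By \eqref{psit}, the function $w=\psi-\psi_0$ satisfies $|w(t)|_2\le C\int_0^tG^{1/4}ds\le Ct^{3/4}$. By (A3) we have $c_0|\pa_t\log(1+\vth)|_2^2\le G$. As $s\le(1+s)\log(1+s)$, this gives
$$|\vth(t)|_1\le|1+\vth(t)|_2\,|\log(1+\vth(t))|_2\le C(\ep+t^{1/2}).$$
From $\mu-\mu^0=-\De w+\Phi'(\psi)-\Phi'(\psi_0)-\la'(\psi)\vth$ we get $|(\De\xi|\mu-\mu^0)|\le C(|w|_2+|\vth|_1)$. Taylor's formula then yields
\begin{align*}
(\varphi|\la(\psi(t))-\la(\psi_0))&\ge(\xi|w(t))-Ct^{3/2}\\
&=\int_0^t(\De\xi|\mu)\,ds-Ct^{3/2}\ge at-Ct(\ep+t^{1/2}).
\end{align*}
We test the energy balance in \eqref{PF} with $\varphi$ and obtain
\begin{align*}
(b(0+)-b(\ep))|\varphi|_1&\le(\varphi|b(\vth(t))-b(\ep))\\
&=\int_0^t(\De\varphi|\vth)\,ds-(\varphi|\la(\psi(t))-\la(\psi_0))\\
&\le-at+Ct(\ep+t^{1/2}).
\end{align*}
Letting $\ep\to0$, we find $a\le Ct^{1/2}$ for all small $t>0$. This contradicts $a>0$.
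\end{proof}

\section{Asymptotic Behavior}

None of the conditions (1)--(3) of Theorem \ref{thm:global} is assumed in this section. We first show that the hypothesis \eqref{bounds} of \cite{PW} holds for every global solution.

\begin{thm}\label{thm:bounds}
Let $n\le3$, assume (A1)--(A4), and let $(\psi,\vth)$ be a global strong solution of \eqref{PF}. Then \eqref{bounds} holds on $\R_+\times\Om$ for some $K$, and $D(t)\to0$ as $t\to\infty$. The orbit is relatively compact in $X_p$, and for large times it is bounded in $C^{7/2}(\bar\Om)\times C^{3/2}(\bar\Om)$.
\end{thm}

\begin{proof}
Since $D\in L_1(\R_+)$, Proposition \ref{prop:window} applies to all $T\ge T_1$, for some $T_1\ge1$. This gives \eqref{bounds} and $D\le1$ for $t\ge3T_1$. On $[0,3T_1]\times\bar\Om$ the function $\vth$ is continuous and positive. For $t\ge3T_1$, inequality \eqref{D6} gives $D'\le CD$, whence
\begin{equation}\label{Ddecay}
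D(t)\le C\int_{t-1}^tD\,ds,\qquad t\ge3T_1+1.
\end{equation}
So $D(t)\to0$. By Proposition \ref{prop:reg} with $\ell=1$, the solution is bounded in each $X_q$ for $t\ge3T_1+1$. For large $q$ this space embeds compactly into $X_p$ and continuously into $C^{7/2}(\bar\Om)\times C^{3/2}(\bar\Om)$.
\end{proof}

As in \cite{PW}, convergence will follow from a Lojasiewicz-Simon inequality. We apply it to a functional of $\psi$ alone, which is obtained by eliminating the temperature through the conservation of energy. Let $Y=PL_2$ and $X=D(A)\cap Y$. Let $U$ be the open set of all $u\in\bar\psi_0+X$ for which $e_0-\overline{\la(u)}$ lies in the range of $b$. For $u\in U$ we define
\begin{gather*}
\tau(u)=b^{-1}\big(e_0-\overline{\la(u)}\big),\qquad F(u)=\frac12|\nabla u|_2^2+\int_\Om\Phi(u)\,dx+|\Om|\beta(\tau(u)),\\
S(u)=P\big(Au+\Phi'(u)-\tau(u)\la'(u)\big).
\end{gather*}
We need one more hypothesis.
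\begin{itemize}
\item[\textbf{(A5)}] $\Phi$ and $\la$ are real analytic on $\R$, and $b$ is real analytic on $(0,\infty)$.
\end{itemize}

\begin{prop}\label{prop:LS}
Assume (A5), and let $u_*\in U$ satisfy $S(u_*)=0$. Then there are $\varrho\in(0,1/2)$ and $C>0$ such that
$$|F(u)-F(u_*)|^{1-\varrho}\le C|S(u)|_2$$
for all $u\in U$ which are sufficiently close to $u_*$ in $H^2$.
\end{prop}

\begin{proof}
We use the following abstract result, see \textsc{Chill} \cite[Section 3]{Chi} or \textsc{Feehan \& Maridakis} \cite{FM}. Let a Banach space $X$ be continuously and densely embedded in a Hilbert space $Y$. Let $F$ be a $C^2$-functional on an open subset of $X$ with $F'(u)v=(S(u)|v)_Y$, where $S$ is real analytic with values in $Y$. If $S(u_*)=0$ and $S'(u_*):X\to Y$ is Fredholm of index zero, then the stated inequality holds near $u_*$ for some $\varrho\in(0,1/2]$. Clearly $\varrho$ may be decreased.

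In our case, after translation by $\bar\psi_0$, the identity $F'(u)v=(S(u)|v)$ follows from $(\beta\circ b^{-1})'=b^{-1}$. Analytic functions induce analytic substitution operators on $C(\bar\Om)$, and $b^{-1}$ is analytic because $b'>0$. Since $X\hookrightarrow C(\bar\Om)$, the map $S:U\to Y$ is analytic. The operator $S'(u_*)-A$ is bounded from $C(\bar\Om)$ to $Y$, hence compact from $X$ to $Y$. Finally, $A:X\to Y$ is an isomorphism.
\end{proof}

\begin{thm}\label{thm:conv}
Let $n\le3$, assume (A1)--(A5), and let $(\psi,\vth)$ be a global strong solution of \eqref{PF}. Then $(\psi(t),\vth(t))$ converges in $X_p$ to a pair $(\psi_\infty,\vth_\infty)$ as $t\to\infty$. Here $\vth_\infty>0$ is a constant, and
\begin{equation}\label{stat}
\begin{gathered}
-\De\psi_\infty+\Phi'(\psi_\infty)-\la'(\psi_\infty)\vth_\infty=\mathrm{const},\qquad\pa_\nu\psi_\infty=0,\\
\bar\psi_\infty=\bar\psi_0,\qquad b(\vth_\infty)+\overline{\la(\psi_\infty)}=e_0.
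\end{gathered}
\end{equation}
Moreover, there are $\alpha,C>0$ such that for all large $t$
$$|\psi(t)-\psi_\infty|_{C^3(\bar\Om)}+|\vth(t)-\vth_\infty|_{C^1(\bar\Om)}\le Ct^{-\alpha}.$$
\end{thm}

\begin{proof}
We have $\psi(t)\in U$, and $\tau=\tau(\psi(t))$ satisfies $b(\tau)=\overline{b(\vth(t))}$. By Theorem \ref{thm:bounds}, both $\vth$ and $\tau$ take values in $[1/K,K]$. Hence
\begin{equation}\label{tau}
|\vth-\tau|_2\le C|Pb(\vth)|_2\le C|\nabla\vth|_2\le CD^{1/2}.
\end{equation}
Furthermore,
$$E-F(\psi)=\int_\Om\int_\tau^{\vth}(s-\tau)b'(s)\,ds\,dx,\qquad S(\psi)=P\big(\mu+(\vth-\tau)\la'(\psi)\big).$$
Since $\psi$ is bounded, it follows that
\begin{equation}\label{compare}
0\le E-F(\psi)\le CD,\qquad|S(\psi)|_2\le CD^{1/2}.
\end{equation}
Let $E_\infty=\lim_{t\to\infty}E(t)$ and $H=E-E_\infty\ge0$. The accumulation points of $\psi(t)$ in $H^2$ as $t\to\infty$ form a compact subset of $U$. By \eqref{compare} and $D\to0$, we have $S=0$ and $F=E_\infty$ on this set. We cover it by finitely many neighborhoods from Proposition \ref{prop:LS} and take the smallest exponent $\varrho$. For large $t$ we get
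$$H^{1-\varrho}\le|F(\psi)-E_\infty|^{1-\varrho}+CD^{1-\varrho}\le CD^{1/2}.$$
As $H'=-D$, this implies $H'\le-cH^{2-2\varrho}$, and also $D^{1/2}\le-C(H^\varrho)'$ as long as $H>0$. If $H$ reaches $0$, then $D$ vanishes from that time on. In both cases, for large $t$,
$$H(t)\le Ct^{-1/(1-2\varrho)},\qquad\int_t^\infty D^{1/2}ds\le CH(t)^\varrho.$$
Because $|\pa_t\psi|_{(H^1)^*}\le D^{1/2}$, the function $\psi(t)$ converges in $(H^1)^*$ to some $\psi_\infty$ at an algebraic rate. By interpolation with \eqref{en1} the same holds in $L_2$. Put $\vth_\infty=\tau(\psi_\infty)$. Then $S(\psi_\infty)=0$ gives \eqref{stat}. By \eqref{tau} and \eqref{Ddecay},
$$|\vth(t)-\vth_\infty|_2\le CH(t-1)^{1/2}+C|\psi(t)-\psi_\infty|_2.$$
Convergence in $X_p$ now follows from the compactness of the orbit. The rate in $C^3\times C^1$ follows by interpolation with the H\"older bounds of Theorem \ref{thm:bounds}.
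\end{proof}

It remains to treat the three-dimensional cases which are not covered by Theorem \ref{thm:global}. A pair $(\psi,\vth)$ with $\vth>0$ a.e.\ is called a \emph{global weak solution} of \eqref{PF} if the following holds for each $T>0$. With $\mu=A\psi+\Phi'(\psi)-\la'(\psi)\vth$ and $e=b(\vth)+\la(\psi)$,
\begin{gather*}
\psi\in L_\infty(0,T;H^1)\cap L_2(0,T;D(A)),\qquad\mu,\vth\in L_2(0,T;H^1),\\
e\in L_\infty(0,T;L_2),\qquad\psi,e\in H_2^1(0,T;(H^1)^*);
\end{gather*}
the initial conditions $\psi(0)=\psi_0$ and $e(0)=b(\vth_0)+\la(\psi_0)$ are satisfied; and
$$\langle\pa_t\psi,v\rangle+(\nabla\mu|\nabla v)=0,\qquad\langle\pa_te,v\rangle+(\nabla\vth|\nabla v)=0$$
for all $v\in H^1$ and a.e.\ $t$. The next result is a counterpart of the theorem of \textsc{Leray} \cite{Ler} on eventual regularity for the Navier-Stokes equations.

\begin{thm}\label{thm:weak}
Let $n=3$, assume (A1)--(A4), and let $(\psi_0,\vth_0)\in\calM_p$. Then there are a global weak solution of \eqref{PF} and a time $T_*<\infty$ such that the following holds.
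\begin{enumerate}
\item On $[0,\Tm)$ the weak solution coincides with the strong solution.
\item On $[T_*,\infty)$ it is a strong solution and satisfies \eqref{bounds}.
\item Under (A5) it converges to a solution of \eqref{stat}, in the sense of Theorem \ref{thm:conv}.
\end{enumerate}
\end{thm}

\begin{proof}
(i) \emph{Approximation.} For integers $N\ge N_0$ let $b_N(s)=b(s)+(s-N)_+^3$. This function satisfies (A3) with the same $c_0$, as well as (A4) and condition (3) of Theorem \ref{thm:global}. So \eqref{PF} with $b_N$ in place of $b$ has a global strong solution $(\psi_N,\vth_N)$. We mark the associated quantities by the index $N$. Since $b_N=b$ on $(0,N_0]$, all structural constants, including $\ka$ and $\delta$, are independent of $N$. Let $T<\Tm$. By uniqueness, $(\psi_N,\vth_N)$ equals the strong solution of \eqref{PF} on $[0,T]$ as soon as $N$ exceeds the maximum of $\vth$ on $[0,T]\times\bar\Om$. Hence every limit has property (1).

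(ii) \emph{Passage to the limit.} Fix $T>0$ and put $e_N=b_N(\vth_N)+\la(\psi_N)$. By Propositions \ref{prop:energy} and \ref{prop:L2} and the equations, $\psi_N,\mu_N,\vth_N,e_N$ are bounded in the spaces which occur in the definition of a weak solution. In addition, $\Phi'(\psi_N)$ and $\la'(\psi_N)\vth_N$ are bounded in $L_2(0,T;L_2)$. We pass to a diagonal subsequence which converges weakly or weakly-$*$ in these spaces for all $T$. By the Arzel\`a-Ascoli theorem we may assume that $\psi_N\to\psi$ in $C([0,T];L_4)$ and a.e., and that $e_N$ converges in $C([0,T];(H^1)^*)$. Then $\la(\psi_N)\to\la(\psi)$ in $C([0,T];L_2)$.

Let $\rho_N=(\vth_N-N)_+^3$. As $b\ge0$ on $[N,\infty)$, both $\rho_N$ and $b(\vth_N)$ are bounded in $L_\infty(0,T;L_2)$. By \eqref{en1} the set $\{\vth_N(t)>N\}$ has measure at most $C/\omega(N)$. Hence $\rho_N\to0$ in $L_\infty(0,T;L_{6/5})$. Since $L_{6/5}\hookrightarrow(H^1)^*$, the sequence $b(\vth_N)=e_N-\la(\psi_N)-\rho_N$ converges in $L_2(0,T;(H^1)^*)$. By (A3) and the Cauchy-Schwarz inequality,
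$$c_0\big(\log(1+s)-\log(1+s')\big)^2\le(b(s)-b(s'))(s-s'),\qquad s,s'>0.$$
We insert $s=\vth_N$, $s'=\vth_{N'}$, integrate, and use the bound for $\vth_N$ in $L_2(0,T;H^1)$. It follows that $\log(1+\vth_N)$ is a Cauchy sequence in $L_2(0,T;L_2)$. Such monotonicity arguments are standard; compare \cite{BF}. Along a further subsequence, $\vth_N\to\vth$ a.e. Fatou's lemma for $b(\vth_N)^2$ and (A4) show that $\vth>0$ a.e. The pointwise convergence identifies the weak limits of $b(\vth_N)$, $\Phi'(\psi_N)$ and $\la'(\psi_N)\vth_N$. Thus $(\psi,\vth)$ is a global weak solution.

(iii) \emph{Eventual regularity.} We may assume that $d_k=\lim_N\int_k^{k+1}D_N\,dt$ exists for each integer $k\ge0$. By \eqref{en1} we have $\sum_kd_k<\infty$. Choose an integer $T_1\ge3$ with $\sum_{k\ge T_1}d_k<\delta$. For each integer $T\ge T_1$ we then have $\int_T^{4T}D_N\,dt\le\delta$ for all large $N$, so Proposition \ref{prop:window} applies. The intervals $[3T,4T]$ with such $T$ cover $[3T_1,\infty)$. Consequently, for each $T'>3T_1$ and all sufficiently large $N$,
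$$D_N\le1\quad\text{and}\quad\frac1{3\ka}\le\vth_N\le3\ka\qquad\text{on }[3T_1,T'].$$
Put $T_*=3T_1+1$. For $N\ge3\ka$ we have $b_N=b$ on $(0,3\ka]$. Proposition \ref{prop:reg} therefore bounds $(\psi_N,\vth_N)$ in $\E_p(T_*,T')$, uniformly in large $N$. So the limit belongs to $\E_p(T_*,T')$ for all $T'>T_*$. It satisfies \eqref{bounds} with $K=3\ka$, the equations, and the boundary conditions. It is thus a global strong solution starting from $(\psi(T_*),\vth(T_*))\in\calM_p$, which proves (2). Taking $v=1$ in the weak formulation shows that $\bar\psi$ and $\bar e$ are conserved. Hence (3) follows from Theorem \ref{thm:conv}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Let $J_i=(s+i\ell/10,s+\ell)$ for $i=0,\dots,5$. Let $\chi_i$ be a smooth function of $t$ which vanishes near the left end of $J_{i-1}$ and equals $1$ on $J_i$. Here ``bounded'' means bounded by a number of the kind stated in the proposition. We use two facts from linear theory, for a coefficient $a$ with positive upper and lower bounds.

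(a) Let $u$ be a bounded weak solution of $\pa_tu-\operatorname{div}(a\nabla u)=f$, $\pa_\nu u=0$, with $f\in L_q(L_q)$ and $q>(n+2)/2$. Then $u$ is H\"older continuous up to $\pa\Om$, away from the initial time. The estimate involves only the bounds for $a$, $u$ and $f$, and the geometry; see \cite[Chapter VI]{Lie}.

(b) If $a$ is H\"older continuous, then $\pa_t-a\De$ with Neumann condition has maximal $L_q$-regularity for $1<q<\infty$, with a constant controlled by the lower bound and the H\"older norm of $a$. Likewise, $\pa_t+\De^2$ with the conditions $\pa_\nu u=\pa_\nu\De u=0$ has maximal $L_q$-regularity; see \cite[Theorem 2.1]{DHP}.

The combination of (a) and (b) is taken from \cite[Section 4]{PW}. In each application of (b), the $L_q$-solution coincides with the given function by uniqueness in the $L_2$-class.

(i) By \eqref{en2}, $\psi$ is bounded in $L_\infty(J_0\times\Om)$ and $\mu$ in $L_\infty(J_0;H^1)$. By \eqref{D6}, $\int_{J_0}G$ is bounded. In view of \eqref{bounds}, $\pa_tg$ is then bounded in $L_2(J_0;L_2)$. From \eqref{mueq} we have
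\begin{equation}\label{cutmu}
(\pa_t+A^2)(\chi_i\mu)=\chi_i\pa_tg+\chi_i'\mu .
\end{equation}
Taking $i=1$, we see that $\mu$ is bounded in $L_2(J_1;D(A^2))\cap L_\infty(J_1;D(A))$. Therefore $\pa_t\psi$ and $f$ are bounded in $L_2(J_1;L_\infty)\cap L_\infty(J_1;L_2)\hookrightarrow L_4(J_1;L_4)$.

(ii) We apply (a) with $q=4$ to $u=b(\vth)$ and $a=1/b'(\vth)$. It follows that $\vth$ and $a$ are bounded in a H\"older space on $J_2\times\Om$. Next we apply (b) to
\begin{equation}\label{cutth}
(\pa_t-a\De)(\chi_i\vth)=\chi_iaf+\chi_i'\vth
\end{equation}
with $i=3$ and $q=4$. This bounds $\pa_t\vth$, and hence $\pa_tg$, in $L_4(J_3;L_4)$.

(iii) By (b) for \eqref{cutmu} with $i=4$ and $q=4$, the function $\mu$ is bounded in $L_\infty(J_4;B_{44}^3(\Om))$. Since $n\le3$, we have $B_{44}^3(\Om)\hookrightarrow C^2(\bar\Om)$. So $\pa_t\psi=\De\mu$ and $f$ are bounded in $L_\infty(J_4\times\Om)$.

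(iv) Now let $q\in[2,\infty)$ be arbitrary. By (b) for \eqref{cutth} with $i=5$, the function $\vth$ is bounded in $H_q^1(J_5;L_q)\cap L_q(J_5;H_q^2(\Om))$. As $A\psi=\mu-g$ is bounded in $L_\infty(J_5\times\Om)$, elliptic regularity bounds $\psi$ in $L_\infty(J_5;H_q^2(\Om)\cap C^1(\bar\Om))$. Hence $\mu-g$ is bounded in $L_q(J_5;H_q^2(\Om))$. Using elliptic regularity once more, we bound $\psi$ in $L_q(J_5;H_q^4(\Om))$. Since $J_5=(s+\ell/2,s+\ell)$, this is the assertion.
\end{proof}

\end{document}
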